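\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\trig{\mathcal T}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\lap{\nabla^*\nabla}
\newcommand\Sol{\mathrm{Sol}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{The optimal tolerance for the edge equations\\ of closed hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

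\begin{abstract}
We show that an approximate solution to the edge equations of a finite triangulation of a closed 3-manifold is always near an exact one. If there are $m$ edges and the simplices are $\tau$-thick, it suffices that every angle sum is within $\tau^A/\log m$ of $2\pi$, where $A$ is an absolute constant. In contrast to Goerner's verification theorem, no equation needs to hold exactly and there is no ``gimbal lock'' condition. The tolerance is optimal up to the value of $A$. We deduce a redundancy theorem for the edge equations that does not involve gimbal lock, and we prove Goerner's gimbal lock conjecture without its genericity assumption.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\trig$ be a finite triangulation, not necessarily simplicial, of a closed, connected, oriented 3-manifold. Let $o$ be the number of its vertices and $m$ the number of its edges. Suppose that edge lengths $l\in\R_{>0}^m$ turn each simplex into a finite, non-flat hyperbolic simplex. We write $\Theta_e$ for the sum of the dihedral angles about an edge $e$ and
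$$\kappa_e=2\pi-\Theta_e$$
for the error in its edge equation. The lengths are a \emph{hyperbolic structure on $\trig$} if $\kappa=0$, see \cite{Heard}. A numerical computation can only make $\kappa$ small. This paper determines how small is small enough.

For ideal triangulations, Moser \cite{Moser} and Hoffman, Ichihara, Kashiwagi, Masai, Oishi, and Takayasu \cite{HIKMOT} pass from an approximate to an exact solution by inverting a Jacobian. For finite triangulations, the Jacobian is singular because the vertices can move. Goerner's main theorem \cite[Section~5]{Goerner} deals with this as follows. Split the edges into a set $E^=$ of size $m-3o$ and a set $E^\sim$ of size $3o$. Assume that the equations for $E^=$ hold exactly, and that the angle sums for $E^\sim$ lie, together with $(2\pi,\dots,2\pi)$, in a box that ``avoids gimbal lock''. Then all equations hold. Each of the two assumptions requires a large matrix, depending on the whole triangulation, to be sufficiently far from singular. The theorem gives no a priori bound on the precision needed, and the generic success of the resulting algorithm is left as a conjecture \cite[Section~9]{Goerner}.

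We show that neither assumption is needed to locate a hyperbolic structure. It is enough to look at the simplices one at a time. For $0<\tau\le 1/2$, call $l$ \emph{$\tau$-thick} if every simplex is a finite hyperbolic simplex whose vertex Gram matrix $G=(-\cosh l_{ij})$ satisfies
$$\cosh l_{ij}\le 1/\tau\quad\mbox{and}\quad|\det G|\ge\tau.$$
Every $l$ as above is $\tau$-thick for some $\tau$. Let $\|\cdot\|_p$ denote the usual $p$-norm on $\R^m$.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that the following holds for all $\trig$ and all $\tau$-thick $l$.
\begin{enumerate}
\item If $2\le p<\infty$ and $\|\kappa\|_p\le\tau^A/p$, then $\trig$ has a hyperbolic structure $l^*$ with
$$\|l^*-l\|_p\le\tau^{-A}\,p\,\|\kappa\|_p.$$
\item If $\|\kappa\|_\infty\le\tau^A/\log m$, then $\trig$ has a hyperbolic structure $l^*$ with
$$\|l^*-l\|_\infty\le\tau^{-A}\,(\log m)\,\|\kappa\|_\infty.$$
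\end{enumerate}
\end{theorem}

The manifold is not assumed to be hyperbolic, and the proof does not use geometrization. Some condition on the simplices is unavoidable: by Souto \cite{Souto}, every closed oriented 3-manifold has hyperbolic cone structures with cone angle arbitrarily close to $2\pi$. Example~\ref{ex:torus} shows that a power of $\tau$ is needed. The factors $1/p$ and $1/\log m$ are needed as well:

\begin{theorem}\label{thm:sharp}
There are absolute constants $\tau_0,B>0$ such that, for every sufficiently large $p$, some triangulation with $\tau_0$-thick lengths satisfies
$$\|\kappa\|_p\le B/p\quad\mbox{and}\quad\|\kappa\|_\infty\le B/\log m$$
but has no hyperbolic structure at all. Here $m\to\infty$ as $p\to\infty$.
\end{theorem}

Theorem~\ref{thm:main} has two consequences for the setting of \cite{Goerner}. If the equations for $E^=$ do hold exactly, we recover Goerner's conclusion that $l$ itself is a hyperbolic structure, with a bound on $\|\kappa\|_2$ in place of the gimbal lock test (Theorem~\ref{thm:redundancy}). We also obtain his conjecture for every hyperbolic structure, generic or not, together with a spectral gap for the Jacobian that is independent of the size of $\trig$ (Theorems~\ref{thm:gap} and~\ref{thm:gimbal}).

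To prove Theorem~\ref{thm:main}, we smooth the cone metric (Section~\ref{sec:smooth}), deform the result to a hyperbolic metric (Section~\ref{sec:deform}), and straighten the simplices (Section~\ref{sec:straighten}). The closest earlier work on the middle step is by Tian \cite{Tian} and Hamenst\"adt and J\"ackel \cite{HJ}. Without a volume bound, they perturb an almost hyperbolic metric to an Einstein metric when the error is small in a (weighted) $L^2$-norm. The underlying $L^2$-estimate goes back to Koiso \cite{Koiso}. However, the case $p=2$ only gives a tolerance of order $m^{-1/2}$ per edge. The optimal tolerance requires an $L^p$-estimate whose constant is linear in $p$ and which survives curvature errors of order $1/p$. We obtain it from a maximum principle on the frame bundle that is valid on every closed oriented Riemannian 3-manifold (Section~\ref{sec:tensors}).

Section~\ref{sec:examples} constructs the examples, Section~\ref{sec:gimbal} returns to gimbal lock, and Section~\ref{sec:discussion} describes the resulting verification procedure.

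\section{Thick simplices}\label{sec:thick}

Throughout, $C$ and $c$ denote numbers of the form $\tau^{-a}$ and $\tau^a$, where $a>0$ is an absolute constant that may change from line to line. Since $\tau\le1/2$, they absorb absolute constants. We write $O(x)$ for a quantity of size at most $Cx$. In particular, these constants never depend on $\trig$ or $p$.

We use the hyperboloid model $\HH^3\subset\R^{3,1}$ for simplices and the Klein model for charts. In the latter, $g_{\HH}$ is the hyperbolic metric and $B_s$ is the open Euclidean ball of radius $s$ about $0$. If the columns of $V$ are the vertices of a simplex, its \emph{straight parametrization} is the map
$$t\mapsto Vt\big/\sqrt{-\langle Vt,Vt\rangle}$$
on the standard simplex. It takes affine subsimplices to geodesic ones and is compatible with gluing faces. We use it to define barycentric coordinates and \emph{straight maps} between simplices.

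\begin{lemma}\label{lem:thick}
Let $\Delta$ be a $\tau$-thick simplex and $\eta\le c$.
\begin{enumerate}
\item The straight parametrization of $\Delta$ is $C$-bi-Lipschitz. The edge lengths, dihedral angles and solid angles of $\Delta$ are at least $c$.
\item Moving the vertices by at most $\eta$ preserves the orientation and changes the straight parametrization by $O(\eta)$ in $C^1$.
\item Changing the edge lengths by at most $\eta$ gives a $\tau^2$-thick simplex. In this range, the first and second derivatives of the dihedral angles with respect to the lengths are $O(1)$.
\item If two orientation-preserving isometries of $\HH^3$ differ by at most $\eta$ on a planar disk of radius $c$, they differ by $O(\eta)$ in $C^1$ within distance $\log C$ of the disk. If the disk and its images are within distance $1$ of the origin of the Klein model, the isometries differ by $O(\eta)$ in $C^6(B_{1/2})$.
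\end{enumerate}
\end{lemma}

\begin{proof}
Put one vertex at the base point of the hyperboloid. The entries of $V$ are at most $1/\tau$ in absolute value and $(\det V)^2=|\det G|\ge\tau$. Hence $V^{\pm1}=O(1)$. Also $1\le-\langle Vt,Vt\rangle\le1/\tau$. This gives (1) and (2).

Let $Q$ be the matrix of the Lorentz form. A Gram matrix $G'=G+O(\eta)$ is realized by
$$V'=\big(\mathrm{Id}+QV^{-T}(G'-G)V^{-1}\big)^{1/2}\,V=V+O(\eta).$$
The face normals are given by the rows of $V'^{-1}$, so the sines of the dihedral angles are at least $c$. Differentiating gives (3).

For (4), center the disk at the base point. Three equally spaced points on its boundary and their Lorentz cross product form a basis whose matrix and inverse matrix are $O(1)$. Evaluating on this basis shows that the quotient of the two isometries is a matrix $\mathrm{Id}+O(\eta)$.
\end{proof}

\section{Smoothing cone metrics}\label{sec:smooth}

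Let $X$ be the metric space obtained by gluing the simplices of a $\tau$-thick $l$. Let $\trig''$ be the second barycentric subdivision of $\trig$. It is a simplicial complex with $c$-thick geodesic simplices. An edge of $\trig''$ inherits the error $\kappa_e$ if it is part of an edge $e$ of $\trig$, and has error zero otherwise.

In this section, we replace $X$ by a Riemannian manifold whose deviation from being hyperbolic is bounded, locally and linearly, by $\kappa$. Gluing almost compatible charts with cutoff functions is a classical technique, compare \cite{Cheeger}.

\begin{proposition}\label{prop:smooth}
Assume that $\|\kappa\|_\infty\le c$. There are a radius $r=c$, a finite smooth atlas $\psi_i:W_i\to B_{4r}$ on $X$, a smooth metric $g_0$, and numbers $\varepsilon_i\ge0$ with $\|(\varepsilon_i)\|_p=O(\|\kappa\|_p)$ for all $1\le p\le\infty$, such that:
\begin{enumerate}
\item Every ball of radius $r/4$ in $X$ lies in some $\psi_i^{-1}(B_{2r})$. Each $W_i$ meets $O(1)$ charts and simplices, and each simplex meets $O(1)$ charts. The transition maps are $O(1)$ in $C^6$.
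\item In the chart $\psi_i$, we have $g_0-g_{\HH}=O(\varepsilon_i)$ in $C^5$.
\item For each simplex $\Delta$ of $\trig''$, the restriction of $\psi_i$ to $\Delta\cap W_i$ is within $O(\varepsilon_i)$ of an orientation-preserving isometric embedding of $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Vertices, edges, simplices and stars refer to $\trig''$. For a vertex $v$, let $\delta_v=\sum_{e\ni v}|\kappa_e|$.

{\bf Claim 1:} Each vertex $v$ lies in $O(1)$ simplices.

If the link of $v$ has $f$ triangles, it has $f/2+2$ vertices. By Gauss--Bonnet and Lemma~\ref{lem:thick},
$$cf\le\mathrm{Area}(\mathrm{link})=4\pi-\sum_{e\ni v}\kappa_e\le4\pi+(f/2+2)\|\kappa\|_\infty.$$
This bounds $f$ once $\|\kappa\|_\infty$ is small enough.

{\bf Claim 2:} The star of $v$ has an embedding $\varphi_v$ into $\HH^3$ that is, on each simplex, within $O(\delta_v)$ in $C^1$ of an orientation-preserving isometry.

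Develop the simplices at $v$ along a spanning tree of the dual graph of the link. An edge outside the tree closes up a simple loop. The holonomy of this loop is a product of rotations by the angles $\pm\kappa_e$ of the edges it encloses, so it is a rotation by at most $\delta_v$. By Claim~1, the different developed copies of a vertex adjacent to $v$ are therefore within $O(\delta_v)$ of each other. Choose one copy of each vertex and let $\varphi_v$ be the resulting straight map.

The image simplices are positively oriented. Their angle sum about an edge at $v$ is a multiple of $2\pi$ and equals $2\pi+O(\delta_v)$, so it is $2\pi$. Thus the induced map from the link to $S^2$ is a covering, hence a homeomorphism, and $\varphi_v$ is an embedding.

{\bf Claim 3:} Where the open stars of $v$ and $w$ overlap, $\varphi_v\varphi_w^{-1}$ is piecewise within $O(\delta_v+\delta_w)$ in $C^1$ of a single isometry.

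For $v\ne w$, the overlap is the open star of the edge $vw$. Claim~2 gives one isometry for each of its $O(1)$ simplices. Consecutive isometries nearly agree on a face, so Lemma~\ref{lem:thick}(4) applies.

We now pass to smaller charts. Each point has a barycentric coordinate that is at least $1/4$, and these coordinates are $C$-Lipschitz. So we can fix $r=c\le10^{-3}$ such that every ball of radius $100r$ lies in an open star. Let $\{x_i\}$ be a maximal $r/2$-separated subset of $X$, and let the open star of $v(i)$ contain $B(x_i,100r)$. Let $\varphi_i$ be $\varphi_{v(i)}$ followed by an orientation-preserving isometry such that $\varphi_i(x_i)=0$. Since $\varphi_{v(i)}$ changes lengths of paths by a factor $1+O(\|\kappa\|_\infty)$, the map $\varphi_i:B(x_i,30r)\to\R^3$ is $1.1$-bi-Lipschitz and its image contains $B_{25r}$.

Put $U_i=\varphi_i^{-1}(B_{5r})$ and call $i$ and $j$ neighbors if $U_i\cap U_j\neq\emptyset$. By packing, the number of neighbors of $i$ is at most an \emph{absolute} constant $N$. Let $\varepsilon_i$ be the sum of $\delta_{v(j)}$ over the neighbors $j$ of $i$, including $i$. Each $\varepsilon_i$ is a sum of $O(1)$ terms $|\kappa_e|$, and each term occurs $O(1)$ times in total. This gives the bound on $\|(\varepsilon_i)\|_p$.

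For neighbors $j,k$, Claim~3 gives an isometry $\alpha_{jk}$, with $\alpha_{jj}=\mathrm{Id}$, such that $\varphi_j\varphi_k^{-1}-\alpha_{jk}$ has size and Lipschitz constant $O(\delta_{v(j)}+\delta_{v(k)})$ on $B_{20r}$. If $U_i\cap U_j\cap U_k\ne\emptyset$, Lemma~\ref{lem:thick}(4) then yields
\begin{equation}\label{eq:cocycle}
\alpha_{ij}\alpha_{jk}-\alpha_{ik}=O(\delta_{v(i)}+\delta_{v(j)}+\delta_{v(k)})\quad\mbox{in }C^6(B_{1/2}).
\end{equation}

Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ on $B_{3r}$, has compact support in $B_{4r}$, and is $O(1)$ in $C^6$. Start with $\psi_k=\varphi_k|_{U_k}$. For each $j$ in turn, perform the following step: for all neighbors $k\ne j$ of $j$, replace
$$\psi_k\quad\mbox{by}\quad\psi_k+(\chi\circ\psi_j)\,(\alpha_{kj}\psi_j-\psi_k)\qquad\mbox{on }U_j\cap U_k.$$

{\bf Claim 4:} At all times and near each point of $U_i$, the differences $\psi_k-\varphi_k$ defined there have size and Lipschitz constant $O(\varepsilon_i)$.

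As long as this holds, $\psi_j\varphi_j^{-1}$ is a small Lipschitz perturbation of the identity of $B_{5r}$. So $\psi_j$ is a homeomorphism onto an open set containing $\overline{B_{4r}}$, and $\chi\circ\psi_j$ has compact support in $U_j$. Writing
$$\alpha_{kj}\psi_j-\psi_k=(\alpha_{kj}\psi_j-\alpha_{kj}\varphi_j)+(\alpha_{kj}\varphi_j-\varphi_k)+(\varphi_k-\psi_k)$$
shows that one step multiplies the bound by at most $C$. At most $N$ steps change anything on $U_i$, and $C^N=O(1)$.

{\bf Claim 5:} After the last step, every $\psi_i\psi_k^{-1}$ is smooth and within $O(\varepsilon_i)$ of $\alpha_{ik}$ in $C^6$.

Let $\varepsilon(x)$ be the least $\varepsilon_i$ with $x\in U_i$. Call $x$ good if, whenever $x\in U_i\cap U_k$, the map $\psi_i\psi_k^{-1}-\alpha_{ik}$ is smooth near $\psi_k(x)$ and its derivatives of order at most $6$ at that point are $O(\varepsilon(x))$. Suppose that $x\in U_j$ is good before step $j$. In the coordinate $y=\psi_j$, each new chart at $x$ is
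$$y\mapsto\alpha_{kj}y+(1-\chi(y))\big(\psi_k\psi_j^{-1}(y)-\alpha_{kj}y\big).$$
By \eqref{eq:cocycle} and the inverse function theorem, $x$ stays good, and the bound grows by a factor of at most $C$. This happens at most $N$ times. The same formula shows that step $j$ makes all points of $\varphi_j^{-1}(B_r)$ good, because $\chi\circ\psi_j=1$ near them. These sets cover $X$.

Finally, put $W_i=\psi_i^{-1}(B_{4r})$ and
$$g_0=\sum_j(\chi\circ\psi_j)\,\psi_j^*g_{\HH}\Big/\sum_j\chi\circ\psi_j.$$
Part (1) follows from the choice of the $x_i$ and Claims~1, 4 and~5. Part (2) follows from Claim~5, and Part (3) from Claims~2 and~4.
\end{proof}

\section{Tensors on Riemannian 3-manifolds}\label{sec:tensors}

In this section, $(X,g)$ is an arbitrary closed oriented Riemannian 3-manifold with volume form $\omega$. We compute in positive orthonormal frames, sum over repeated indices, and extend tensors complex-linearly. For a trace-free symmetric 2-tensor $h$, let
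$$\lap h=-\nabla_a\nabla_ah\quad\mbox{and}\quad(\curl h)_{ij}=\tfrac12\left(\omega_{iab}\nabla_ah_{bj}+\omega_{jab}\nabla_ah_{bi}\right).$$
Both operators preserve trace-free symmetric tensors and are formally self-adjoint. With $\imath=\sqrt{-1}$, define
$$\cL=\lap-4\imath\curl+2.$$

\begin{proposition}\label{prop:Lp}
There is an absolute constant $K$ such that
$$\|h\|_{L^p}\le Kp\,\|\cL h\|_{L^p}$$
for all $2\le p<\infty$, all $C^3$ metrics $g$, and all complex trace-free symmetric tensors $h$ of class $C^2$.
\end{proposition}

\begin{proof}
By approximation, we may assume that $g$ and $h$ are smooth. To a frame $(e_1,e_2,e_3)$, we associate the null vector $z=e_1+\imath e_2$. Thus $h(z,z)$ is a function on the frame bundle.

{\bf Claim:} At a maximum of $\mathrm{Re}\,h(z,z)$, we have $\mathrm{Re}\,(\cL h)(z,z)\ge0$.

For $j=1,2$, let $J_j$ be the skew map with $J_je_j=e_3$ and $J_je_3=-e_j$ that kills the remaining frame vector. Let $J_3=0$. Rotate the frame by $\exp(sJ_j)$ and parallel transport it for time $s$ along the geodesic with initial velocity $e_j$. Let $u_j(s)$ be the value of $h(z,z)$ at the resulting frame. Then, without summation,
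$$u_j''(0)=(\nabla_j\nabla_jh)(z,z)+4(\nabla_jh)(J_jz,z)+2h(J_j^2z,z)+2h(J_jz,J_jz).$$
We have $J_1z=e_3$, $J_2z=\imath e_3$ and $(J_1^2+J_2^2)z=-z$. So the last terms cancel in the sum, and
$$\sum_ju_j''(0)=-(\lap h)(z,z)+4(\nabla_zh)(e_3,z)-2h(z,z).$$
Expanding the definition of the curl gives
$$\imath(\curl h)(z,z)=(\nabla_zh)(e_3,z)-(\nabla_3h)(z,z).$$
Therefore
$$-(\cL h)(z,z)=u_1''(0)+u_2''(0)+u_3''(0)-4u_3'(0),$$
and the real part of the right-hand side is at most zero at a maximum. This proves the claim.

Let $h_t=e^{-t\cL}h$ solve the strictly parabolic system $\partial_th_t=-\cL h_t$. By the claim and the usual maximum principle argument, $\max\mathrm{Re}\,h_t(z,z)$ does not increase with $t$. Rotating a frame about $e_3$ changes the phase of $h_t(z,z)$ arbitrarily, so this maximum equals $\max|h_t(z,z)|$. A quadratic form vanishing on all null vectors is a multiple of $g$. Hence, at each point, $\max_z|h(z,z)|$ is a norm on trace-free tensors, equivalent to $|h|$ with absolute constants. We obtain an absolute $K\ge1$ with
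$$\|e^{-t\cL}\|_{L^\infty\to L^\infty}\le K.$$
Since $\imath\curl$ is skew-adjoint, $\mathrm{Re}\langle\cL h,h\rangle_{L^2}\ge2\|h\|^2_{L^2}$, and so $\|e^{-t\cL}\|_{L^2\to L^2}\le e^{-2t}$. The Riesz--Thorin theorem gives
$$\|e^{-t\cL}\|_{L^p\to L^p}\le Ke^{-4t/p}.$$
The proposition follows from $h=\int_0^\infty e^{-t\cL}\cL h\,dt$.
\end{proof}

\begin{remark}
On symmetric spaces of noncompact type, related $L^1$-bounds for the heat kernel of the linearized Einstein operator are due to Bamler \cite{Bamler}. What matters for us is that Proposition~\ref{prop:Lp} has no curvature hypothesis, so we never need to compare $X$ with $\HH^3$ on large balls.
\end{remark}

\section{Deforming metrics}\label{sec:deform}

Fix $2\le p<\infty$ and the data from Proposition~\ref{prop:smooth}. For a tensor $T$ and $0\le k\le3$, let
$$\|T\|_{(k)}=\Big(\sum_i\|(\psi_i)_*T\|^p_{C^{k,1/2}(B_{3r})}\Big)^{1/p}.$$
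By Proposition~\ref{prop:smooth}(1), using $B_{4r}$ instead changes this norm by a factor of at most $C$. Since an $\ell^p$-norm dominates the supremum, $\|S\otimes T\|_{(k)}\le C\|S\|_{(k)}\|T\|_{(k)}$.

Put $\cE(g)=\Ric(g)+2g$. In dimension three, the curvature tensor is that of constant curvature $-1$ plus a linear expression in $\cE(g)$. Proposition~\ref{prop:smooth}(2) gives
\begin{equation}\label{eq:E0}
\|\cE(g_0)\|_{(1)}=O(\|\kappa\|_p).
\end{equation}
For a small $\delta=c$, to be fixed below, we work in the open set
$$\Omega=\big\{g:\ \|g-g_0\|_{(3)}<\delta,\ \ \|\cE(g)\|_{(1)}<\delta/p\big\}$$
of $C^{3,1/2}$ metrics. Operators and $L^p$-norms refer to a metric $g\in\Omega$, while the norms $\|\cdot\|_{(k)}$ stay fixed.

We have $\|T\|_{L^p}\le C\|T\|_{(0)}$. For $k=0,1$ and $\lambda\in\{-2,2,4\}$, we also have
\begin{equation}\label{eq:schauder}
\|T\|_{(k+2)}\le C\big(\|(\lap+\lambda)T\|_{(k)}+\|T\|_{L^p}\big).
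\end{equation}
To see this, rescale $B_{3r}\subset B_{4r}$ to unit size and apply the interior Schauder estimate with the $L^2$-norm as lower order term. Bound that term by the $L^p$-norm and sum over the charts. The constant does not depend on $p$. If $\lambda>0$, integrating against $|T|^{p-2}T$ gives $\lambda\|T\|_{L^p}\le\|(\lap+\lambda)T\|_{L^p}$, and hence
\begin{equation}\label{eq:positive}
\|T\|_{(k+2)}\le C\|(\lap+\lambda)T\|_{(k)}\qquad(\lambda=2,4).
\end{equation}

We use the Bianchi gauge as in \cite{Biquard,HJ}. For a real symmetric tensor $h$, let $\beta h=-\dv h+\frac12d\tr h$ and $Ph=\Delta_Lh+4h$, where $\Delta_L$ is the Lichnerowicz Laplacian. The contracted Bianchi identity and the variation of the Ricci tensor \cite[Theorem~1.174]{Besse} read
\begin{equation}\label{eq:DE}
\beta\cE(g)=0,\qquad D\cE_g(h)=\tfrac12Ph-\mathrm{Sym}\nabla(\beta h).
\end{equation}

\begin{lemma}\label{lem:linear}
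If $\delta=c$ is small enough and $g\in\Omega$, then $P:C^{3,1/2}\to C^{1,1/2}$ is invertible, and
\begin{align}
\|h\|_{(3)}&\le Cp\,\|Ph\|_{(1)},\label{eq:inverse}\\
\|\beta h\|_{(2)}&\le C\big(\|\beta Ph\|_{(0)}+\|\cE(g)\|_{(1)}\|h\|_{(3)}\big).\label{eq:beta}
\end{align}
\end{lemma}

\begin{proof}
Write $\cE=\cE(g)$, and write $S*T$ for a universal linear combination of contractions of $S\otimes T$. By the definition of $\Delta_L$,
\begin{equation}\label{eq:P}
Ph=\lap h-2h+2(\tr h)g+\cE*h,\qquad\tr Ph=(\lap+4)\tr h.
\end{equation}
Differentiate the first identity in \eqref{eq:DE} with respect to $g$, and use $2\beta\,\mathrm{Sym}\nabla=\lap-\Ric$ on 1-forms. This gives
$$\beta Ph=(\lap+2)\beta h+\cE*\nabla h+\nabla\cE*h.$$
So \eqref{eq:beta} follows from \eqref{eq:positive}.

Let $\mu=\|Ph\|_{(1)}+\|\cE\|_{(1)}\|h\|_{(3)}$. Let $h^\circ$ be the trace-free part of $h$, and put $f=(\lap-2)h^\circ$. Note that $\dv h^\circ=-\beta h+\frac16d\tr h$. By \eqref{eq:positive}, \eqref{eq:beta} and \eqref{eq:P},
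\begin{equation}\label{eq:easy}
\|\tr h\|_{(3)}+\|\dv h^\circ\|_{(2)}+\|f\|_{(1)}=O(\mu).
\end{equation}
Write $\equiv$ for equality up to a term of $L^p$-norm $O(\mu)$. Then
\begin{equation}\label{eq:weitz}
\curl\curl h^\circ\equiv\lap h^\circ-3h^\circ\quad\mbox{and}\quad\lap\curl h^\circ\equiv\curl\lap h^\circ.
\end{equation}
Indeed, we may discard all terms containing $\cE$, $\nabla\cE$, $\dv h^\circ$ or $\nabla\dv h^\circ$, and so we may commute derivatives as in constant curvature $-1$. The skew part of $\omega_{iab}\nabla_ah^\circ_{bj}$ is linear in $\dv h^\circ$. The first relation therefore follows from
$$\omega_{iab}\,\omega_{bcd}\nabla_a\nabla_ch^\circ_{dj}=\nabla_a\nabla_ih^\circ_{aj}+(\lap h^\circ)_{ij}\quad\mbox{and}\quad\nabla_a\nabla_ih^\circ_{aj}\equiv-3h^\circ_{ij}.$$
For the second, we have
$$\lap\nabla_ah^\circ_{bj}-\nabla_a\lap h^\circ_{bj}\equiv2\big(\nabla_ah^\circ_{bj}+\nabla_bh^\circ_{aj}+\nabla_jh^\circ_{ab}\big).$$
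The right-hand side is symmetric in $a$ and $b$, so its contraction with $\omega_{iab}$ vanishes.

Now let $w=\curl h^\circ$. By \eqref{eq:weitz}, $\curl w\equiv f-h^\circ$ and $\lap w\equiv2w+\curl f$. Hence
\begin{align*}
\cL(h^\circ+\imath w)&\equiv(2h^\circ+f)+\imath(2w+\curl f)-4\imath w+4(f-h^\circ)+2(h^\circ+\imath w)\\
&=5f+\imath\curl f\ \equiv\ 0.
\end{align*}
Since $h^\circ$ and $w$ are real, Proposition~\ref{prop:Lp} gives $\|h^\circ\|_{L^p}=O(p\mu)$. By \eqref{eq:schauder} and \eqref{eq:easy},
$$\|h\|_{(3)}\le Cp\mu\le Cp\|Ph\|_{(1)}+C\delta\|h\|_{(3)}.$$
Taking $C\delta\le1/2$ proves \eqref{eq:inverse}. In particular, $P$ is injective. It is a compact perturbation of the invertible operator $\lap+1$, so it is invertible.
\end{proof}

A contraction argument based at $g_0$ would now require an error of order $1/p^2$. We avoid this loss by following the continuous Newton method, which updates the operator along the way.

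\begin{proposition}\label{prop:deform}
If $p\|\kappa\|_p\le c$, then $X$ has a metric $g_*$ of constant curvature $-1$ with
$$\|g_*-g_0\|_{(3)}=O(p\|\kappa\|_p).$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:linear}, $Z(g)=-2P_g^{-1}\cE(g)$ is a smooth vector field on the open subset $\Omega$ of a Banach space, and $\|Z\|_{(3)}\le Cp\|\cE\|_{(1)}$. The Bianchi identity gives $\beta PZ=0$. So \eqref{eq:DE} and \eqref{eq:beta} show that
$$\|D\cE_g(Z)+\cE\|_{(1)}\le C\|\beta Z\|_{(2)}\le Cp\|\cE\|^2_{(1)}\le\tfrac12\|\cE\|_{(1)},$$
after decreasing $\delta$ one last time.

By \eqref{eq:E0}, we have $g_0\in\Omega$. Let $g_t$ be the integral curve of $Z$ starting there. Gronwall's inequality, applied to $e^t\cE(g_t)$, gives
$$\|\cE(g_t)\|_{(1)}\le e^{-t/2}\|\cE(g_0)\|_{(1)},\quad\mbox{and thus}\quad\|\dot g_t\|_{(3)}\le Cp\,e^{-t/2}\|\kappa\|_p.$$
If $p\|\kappa\|_p$ is small enough, both inequalities defining $\Omega$ hold along the curve with $\delta/2$ in place of $\delta$. As the speed is bounded, the curve has a limit in $\Omega$ at any finite time, and so it exists for all $t\ge0$. It has length $O(p\|\kappa\|_p)$ and converges to a metric $g_*$ with $\cE(g_*)=0$.
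\end{proof}

\section{Straightening triangulations}\label{sec:straighten}

It remains to turn the metric $g_*$ back into edge lengths.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For Part (1), take $A$ so large that Propositions~\ref{prop:smooth} and~\ref{prop:deform} apply. Put
$$\eta_i=\varepsilon_i+\|(\psi_i)_*(g_*-g_0)\|_{C^{3,1/2}(B_{3r})}.$$
For a simplex $\Delta$ of $\trig$, let $\eta_\Delta$ be the sum of the $\eta_i$ over the charts meeting $\Delta$. By Proposition~\ref{prop:smooth}(1),
\begin{equation}\label{eq:eta}
\|(\eta_\Delta)\|_p=O(p\|\kappa\|_p).
\end{equation}
In particular, increasing $A$ makes every $\eta_\Delta$ smaller than any given $c$. Let $d:\tilde X\to\HH^3$ be an orientation-preserving developing map of $g_*$.

{\bf Claim:} On each lift of $\Delta$, the map $d$ is within $O(\eta_\Delta)$ of an orientation-preserving isometric embedding of $\Delta$ with its original lengths $l$.

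First consider a chart $\psi_i$. Up to an isometry of $\HH^3$, the map $d$ is given there by a local isometry $F:(B_{3r},g_*)\to\HH^3$ with $F(0)=0$ and $DF(0)=\mathrm{Id}+O(\eta_i)$. In terms of Christoffel symbols,
$$\partial_a\partial_bF=\Gamma(g_*)^k_{ab}\,\partial_kF-\Gamma(g_{\HH})_F(\partial_aF,\partial_bF).$$
Along rays from $0$, this is an ordinary differential equation for $(F,DF)$ which the identity map solves up to $O(\eta_i)$. By Gronwall's inequality, $F=\mathrm{Id}+O(\eta_i)$ on $B_{2r}$.

Now cut each simplex of $\trig''$ in $\Delta$ along the planes where a barycentric coordinate is a multiple of $1/n$. For a suitable $n=O(1)$, we get $O(1)$ pieces of diameter less than $r/4$, and each face of a piece contains a disk of radius $c$. By the previous paragraph and Proposition~\ref{prop:smooth}(3), $d$ is within $O(\eta_\Delta)$ of an orientation-preserving isometry on each piece. By Lemma~\ref{lem:thick}(4), the isometries of adjacent pieces differ by $O(\eta_\Delta)$ on all of $\Delta$. Summing along chains of pieces proves the claim.

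Let $l^*_e$ be the distance between the images under $d$ of the endpoints of a lift of $e$. This does not depend on the lift. By the claim, the developed vertices of each lifted simplex span a positively oriented simplex, and $l^*_e-l_e=O(\eta_\Delta)$ for every edge $e$ of $\Delta$. So \eqref{eq:eta} gives the bound on $\|l^*-l\|_p$.

The straightened simplices about a lifted edge close up in $\HH^3$, so $\Theta_e(l^*)$ is a multiple of $2\pi$. Each edge has valence $O(1)$, because $\Theta_e(l)\le2\pi+1$ and all dihedral angles are at least $c$. By Lemma~\ref{lem:thick}(3), $\Theta_e(l^*)=2\pi+O(p\|\kappa\|_p)$. Hence $\Theta_e(l^*)=2\pi$, which proves Part (1).

For Part (2), note that $m\ge2$, since $m$ is the number of simplices plus $o$. Put $p=3\log m\ge2$. Then $\|x\|_\infty\le\|x\|_p\le e^{1/3}\|x\|_\infty$ on $\R^m$, so Part (1) applies after increasing $A$.
\end{proof}

\section{Examples without hyperbolic structures}\label{sec:examples}

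We now show that the tolerance cannot be improved. All constants in this section are absolute.

\begin{example}[A power of $\tau$ is needed]\label{ex:torus}
Triangulate the flat 3-torus by cutting a cube of side $t$ into six simplices about its diagonal, so that $m=7$. Use the same lengths for hyperbolic simplices. As $t\to0$, the dihedral angles differ from the Euclidean ones by $O(t^2)$ and $|\det G|$ is asymptotic to $t^6$. So the lengths are $\tau$-thick for $\tau=t^6/2$, and $\|\kappa\|_\infty=O(\tau^{1/3})$. The 3-torus has no hyperbolic structure.
\end{example}

For Theorem~\ref{thm:sharp}, we twist a hyperbolic manifold about a closed geodesic and undo the twist slowly across a wide tube. Spreading an error over a wide tube is an idea of Gromov and Thurston \cite{GT}; see also the counterexamples in \cite{HJ}. We then insert an edge that is embedded only in the presence of a twist.

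\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $W$ be the reflection group of the right-angled regular dodecahedron in $\HH^3$, and let $\tilde\trig$ be the barycentric subdivision of the associated tiling. The Tits representation embeds $W$ in $\mathrm{GL}_{12}(\Z)$, see \cite{Davis}. Let $\Gamma$ be the kernel of the abelianization $W\to(\Z/2)^{12}$. It preserves orientation, and it is torsion-free because the vertex stabilizers inject into $(\Z/2)^{12}$.

Let $\Lambda$ be the line through an edge of the dodecahedron. Let $s_1,s_2$ be the reflections in the two faces containing this edge, and $s_3,s_4$ those in the faces at its ends. The stabilizer of $\Lambda$ in $W$ is $\langle s_1,s_2\rangle\times\langle s_3,s_4\rangle$, since this group is transitive on the tiles along $\Lambda$. So the stabilizer in $\Gamma$ is generated by $\gamma=(s_3s_4)^2$. This is a translation without rotation, say of length $\ell$.

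For an integer $q\geq 2$, let $\Gamma(q)\subset\Gamma$ be the kernel of reduction modulo $q$. Put $\Gamma_q=\langle\gamma\rangle\Gamma(q)$. Its index in $\Gamma$ is at most $q^{144}$.

{\bf Claim 1:} There is $b>0$ such that, for large $q$ and $R=b\log q$, distinct $\Gamma_q$-translates of $\Lambda$ are at least $10R$ apart.

Suppose that $w\in\Gamma_q$ and $\mathrm{dist}(\Lambda,w\Lambda)<10R$. After multiplying $w$ on both sides by powers of $\gamma$, it moves a fixed point of $\Lambda$ by at most $10R+2\ell$. So $w$ and $[w,\gamma]$ have word length $O(R+1)$. For small $b$ and large $q$, the entries of $[w,\gamma]-\mathrm{Id}$ are then less than $q$ in absolute value. They are divisible by $q$, so $w$ commutes with $\gamma$ and preserves $\Lambda$.

Let $(\rho,\phi,t)$ be cylindrical coordinates about $\Lambda$, in which the metric is $d\rho^2+\sinh^2\!\rho\,d\phi^2+\cosh^2\!\rho\,dt^2$. Define
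$$F_a(\rho,\phi,t)=(\rho,\phi+at,t).$$
Give an edge $xy$ of $\tilde\trig$ the length $l^a_{xy}=\mathrm{dist}(F_ax,F_ay)$.

{\bf Claim 2:} For small $|a|$, the lengths $l^a$ are uniformly thick, are uniformly Lipschitz in $a$, and fulfill all edge equations.

Conjugating a translation along $\Lambda$ by $F_a$ gives an isometry. When considering the simplices about one edge, we may therefore assume that they are at bounded distance from the plane $t=0$. The hyperbolic sine of the distance to this plane is $\cosh\rho\,\sinh|t|$. It bounds the speed $|t|\sinh\rho$ with which a point moves as $a$ varies. So the simplices stay thick and positively oriented. Their angle sum is a multiple of $2\pi$ depending continuously on $a$, which proves the claim.

Fix such an $a$ with $0<a\ell<\pi$. The lengths $l^a$ define a complete, simply connected hyperbolic manifold. Hence the points $F_ax$ span a geodesic triangulation $\tilde\trig_a$ of $\HH^3$. It is invariant under $\gamma_a=F_a\gamma F_a^{-1}$, which translates by $\ell$ and rotates by $a\ell$. Fix a point $x\notin\Lambda$ with $t=0$, and let $\sigma$ be the segment from $x$ to $\gamma_a^2x$.

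{\bf Claim 3:} There is a locally finite, $\gamma_a$-invariant geodesic triangulation $\tilde\trig'$ of $\HH^3$ that has $\sigma$ as an edge and agrees with $\tilde\trig_a$ outside a bounded neighborhood of $\Lambda$.

On $\R^{3,1}$, the map $\gamma_a$ has the four distinct eigenvalues $e^{\pm\ell},e^{\pm\imath a\ell}$, and $x$ has a non-zero component in each eigenspace. By the Vandermonde determinant, $x,\gamma_ax,\gamma_a^2x,\gamma_a^3x$ are not coplanar. So $\sigma$ and $\gamma_a\sigma$ are disjoint. Let $S$ be the convex hull of $\sigma$ and a small triangle perpendicular to $\sigma$ and centered at its midpoint. It consists of three simplices about $\sigma$. If the triangle is small enough, $S$ misses $\gamma_aS$ and lies in the slab $0\le t\le2\ell$. So the translates of $S$ have disjoint interiors.

Cut each simplex of $\tilde\trig_a$ along the face planes of the translates of $S$ that it meets. Discard the pieces inside these translates and add the translates of the three simplices of $S$. The result is an invariant, locally finite tiling by convex polyhedra. Take as 2-cells the two-dimensional intersections of pairs of tiles. Take as vertices their corners and the isolated intersection points of their sides. Cone every 2-cell with more than three vertices from an interior point. Then do the same for every tile that is not a simplex with unsubdivided boundary, making all choices equivariantly. The interior of $\sigma$ lies in the interior of $S$ and receives no vertex. This proves the claim.

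By Claim~1, the closed geodesic $\Lambda/\langle\gamma\rangle$ has an embedded open tube of radius $5R$ in $\HH^3/\Gamma_q$. Inside this tube, we identify $\tilde\trig/\Gamma_q$ combinatorially with $\tilde\trig_a/\langle\gamma_a\rangle$. For large $q$, we can therefore perform the retriangulation of Claim~3 near the core. Call the result $\trig_q$. It has $m=O(q^{144})$ edges, and $m\to\infty$ because $R\to\infty$.

Give the new edges their lengths in $\tilde\trig'$. Give an old edge at distance $\rho$ from the core the length $l^{a(\rho)}$, where
$$a(\rho)=a\ \mbox{ for }\rho\le R,\qquad a(\rho)=a\,(2-\rho/R)\ \mbox{ for }R\le\rho\le2R,$$
and keep its original length if $\rho\ge2R$. These lengths are $\tau_0$-thick with $\tau_0$ independent of $q$, by Claim~2 and because the finitely many new simplices do not depend on $q$. Near the core, $\kappa_e=0$. Elsewhere, the parameter $a(\rho)$ varies by $O(1/R)$ over the simplices about an edge. So Claim~2 gives
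$$\|\kappa\|_\infty=O(1/\log q)=O(1/\log m).$$
For $q=\lceil e^p\rceil$, we also get $\|\kappa\|_p\le m^{1/p}\|\kappa\|_\infty=O(1/p)$.

{\bf Claim 4:} $\trig_q$ has no hyperbolic structure.

Suppose that it has one. The underlying manifold is $\HH^3/\Gamma_q$, so by Mostow rigidity $\gamma$ again acts as a translation without rotation. The edge coming from $\sigma$ has two distinct lifts, from $y$ to $\gamma^2y$ and from $\gamma y$ to $\gamma^3y$, for some point $y$. If $y$ is on the axis of $\gamma$, these segments overlap. Otherwise, $y,\gamma y,\gamma^2y,\gamma^3y$ lie in this order on an equidistant curve in a plane through the axis. This curve is strictly convex, so the segments cross. But distinct edges of a triangulation have disjoint interiors.
\end{proof}

\section{Redundancy and gimbal lock}\label{sec:gimbal}

We return to the conventions for constants from Section~\ref{sec:thick}. Let
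$$M(l)=\left(\partial\Theta_e/\partial l_f\right)_{e,f}$$
be the Jacobian of the edge equations. It is symmetric: by Schl\"afli's formula, it is the Hessian of $\sum_el_e\Theta_e+2\,\mathrm{Vol}$. Goerner uses the variables $-\cosh l_e$, which affects neither the rank nor the linear independence of rows.

We need the following result from \cite[Section~9.1]{Goerner}. If the set $\Sol(\trig)\subset\R^m$ of hyperbolic structures is non-empty, it is a smooth submanifold of dimension $3o$, parametrized diffeomorphically by the positions in $\HH^3$ of one lift of each vertex. By the first variation of length, its tangent space is the image of the injective map
$$\cR:(\R^3)^o\to\R^m,\qquad(\cR\xi)_e=-\langle\xi_v,a_e^0\rangle-\langle\xi_w,a_e^1\rangle.$$
Here $v$ and $w$ are the possibly equal endpoints of $e$, and $a_e^0$ and $a_e^1$ are the unit vectors along which $e$ leaves them.

The rank in the next theorem is a reformulation of Calabi--Weil rigidity, as noted by Izmestiev \cite[Section~5]{Izmestiev}. The new point is the uniform gap.

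\begin{theorem}\label{thm:gap}
At a $\tau$-thick hyperbolic structure $l$, we have $\ker M=\mathrm{Im}\,\cR$, so $M$ has rank $m-3o$. Every non-zero eigenvalue of $M$ has absolute value at least $\tau^{A'}$, where $A'$ is an absolute constant.
\end{theorem}

\begin{proof}
Clearly $\mathrm{Im}\,\cR\subset\ker M$. Let $x$ be a unit vector orthogonal to $\mathrm{Im}\,\cR$. As $t\to0^+$, the distance from $l+tx$ to $\Sol(\trig)$ is asymptotic to $t$. By Theorem~\ref{thm:main} with $p=2$, this distance is at most $C\|\kappa(l+tx)\|_2$. Dividing by $t$ and taking the limit gives $1\le C\|Mx\|_2$.
\end{proof}

Now let $E^=\cup E^\sim$ be a partition of the edges with $|E^\sim|=3o$, and let $M^=$ consist of the rows of $M$ belonging to $E^=$.

\begin{theorem}\label{thm:redundancy}
There is an absolute constant $A''$ with the following property. Let $l$ be $\tau$-thick, and let $0<s\le1$ be a lower bound for the $m-3o$ singular values of $M^=(l)$. If
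\begin{enumerate}
\item $\Theta_e=2\pi$ for all $e\in E^=$ and
\item $\|\kappa\|_2\le\tau^{A''}s$,
\end{enumerate}
then $\Theta_e=2\pi$ for all edges $e$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, there is a hyperbolic structure within Euclidean distance $C\|\kappa\|_2$ of $l$. All lengths in this closed ball are $\tau^2$-thick, so there is a nearest one, $l^*$. By Theorem~\ref{thm:gap}, $x=l-l^*$ is orthogonal to $\ker M(l^*)$.

All edges have valence $O(1)$. Hence Lemma~\ref{lem:thick}(3) shows that $M$ varies by $O(\|x\|_2)$ in operator norm along the segment from $l^*$ to $l$. For large $A''$, the singular values of $M^=(l^*)$ are thus at least $s/2$. Its kernel then has dimension $3o$ and contains $\ker M(l^*)$, so the two kernels are equal. Since the equations for $E^=$ hold at both $l$ and $l^*$, Taylor's formula gives
$$\tfrac s2\|x\|_2\le\|M^=(l^*)x\|_2\le C\|x\|_2^2\le C\tau^{A''}s\,\|x\|_2.$$
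For large $A''$, this forces $x=0$.
\end{proof}

The smallest singular value of an invertible $(m-3o)\times(m-3o)$-submatrix of $M^=$ is a lower bound for the singular values of $M^=$. So $s$ can be read off the matrix that the interval Newton step of \cite{Goerner} already inverts.

Finally, we recall the gimbal function $\mathfrak g:\R^{E^\sim}\to(\R^3)^o$ of a hyperbolic structure from \cite[Sections~3--5]{Goerner}. At a vertex $v$, each flag consisting of an edge end and an adjacent face determines a positive orthonormal frame whose $z$-axis points along the edge. A gimbal loop is a closed chain of such frames that visits all ends of edges in $E^\sim$ at $v$. One multiplies the changes of frame along the chain and inserts, once for each end of an edge $e\in E^\sim$, the rotation $R_{T_e}$ by $T_e$ about the $z$-axis. The component $\mathfrak g_v(T)$ consists of the three entries above the diagonal of this product.

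Goerner conjectured that, at a generic hyperbolic structure, $M$ has rank $m-3o$ and (1) implies (2) in the following theorem.

\begin{theorem}\label{thm:gimbal}
For every hyperbolic structure on $\trig$, every partition as above, and every choice of gimbal loops, the following are equivalent:
\begin{enumerate}
\item The rows of $M^=$ are linearly independent.
\item Gimbal lock is avoided, that is, $D\mathfrak g(2\pi,\dots,2\pi)$ is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cR^\sim$ be the square matrix formed by the rows of $\cR$ belonging to $E^\sim$. Since $M$ is symmetric, a linear dependence among the rows of $M^=$ is a non-zero vector in $\ker M$ that vanishes on $E^\sim$. We have $\ker M=\mathrm{Im}\,\cR$ and $\cR$ is injective. So (1) holds if and only if $\cR^\sim$ is invertible.

We compute $D\mathfrak g$ as Goerner does for one vertex \cite[Section~9.2]{Goerner}. The changes of frame along a gimbal loop multiply to the identity. So the product defining $\mathfrak g_v$ is a product of conjugates $Q^{-1}R_{T_e}Q$, where $Q$ is the change from the initial frame to a frame at the edge end in question. In the initial frame, this conjugate is the rotation by $T_e$ about the direction $a_e^k$ of that end. At $T_e=2\pi$, it is the identity, and its derivative is the cross product with $a_e^k$. Identifying skew matrices with vectors, we get
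$$\frac{\partial\mathfrak g_v}{\partial T_e}(2\pi,\dots,2\pi)=\sum_{\text{ends $k$ of $e$ at }v}a_e^k.$$
Thus $D\mathfrak g(2\pi,\dots,2\pi)$ is $-(\cR^\sim)^T$ up to an isomorphism of the target. So (2) also holds if and only if $\cR^\sim$ is invertible.
\end{proof}

\begin{remark}
The implication from (2) to (1) disagrees with a numerical observation reported after the conjecture in \cite{Goerner}. We have not tried to reproduce that experiment.
\end{remark}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} gives a verification procedure that never forms a large matrix:
\begin{enumerate}
\renewcommand{\labelenumi}{\Roman{enumi}.}
\item Check that each simplex is realized and find a lower bound $\tau$ for the thickness.
\item Enclose each $\Theta_e$ in an interval and check that $|\kappa_e|\le\tau^A/\log m$.
\item Return the intervals of radius $\tau^{-A}(\log m)\|\kappa\|_\infty$ about the $l_e$, rounded outward.
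\end{enumerate}
The number of evaluations of elementary functions is linear in $m$. Conversely, by Lemma~\ref{lem:thick}(3), every $\tau$-thick hyperbolic structure passes the test after being rounded to a constant multiple of $\log(1/\tau)+\log\log(m+1)$ binary places. We have not computed $A$. The value coming from our proof would be large, so for triangulations of census size we do not propose this as a replacement for the interval Newton method.

The logarithm is the price for keeping the given triangulation. If only $\|\kappa\|_\infty\le c$, the metric $g_0$ of Proposition~\ref{prop:smooth} is already negatively curved, so the manifold is hyperbolic by geometrization. Theorem~\ref{thm:sharp} shows that its hyperbolic metric may nevertheless fail to be carried by $\trig$.

\end{document}
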